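\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\monster}{\mathfrak{C}}
\def\indep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\title{Forking triviality and reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
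\begin{document}
\begin{abstract}
We show that every reduct of a trivial superstable theory is trivial. This settles the superstable case of a question of Goode, to which Evans gave a negative answer among stable theories. Similarly, if all regular types of a superstable theory are locally modular, then so are all regular types of its reducts. This removes the assumption of finite rank from a theorem of Evans, Pillay, and Poizat.

Both results come from a representation of the geometry of a non-trivial regular type of the reduct inside the geometry of a regular type of the original theory. We also show that a trivial $\omega$-categorical simple theory is one-based of finite rank, so Goode's question has a positive answer for $\omega$-categorical theories too.
\end{abstract}
\maketitle

\section{Introduction}
The main dividing lines of classification theory pass from a theory to its reducts. For stability and superstability, this is seen by counting types. The finer distinctions of geometric stability theory are more delicate. Forgetting structure can make dependent tuples independent, and so can create patterns of forking that were not present before.

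The most basic such pattern is a \textit{cycle}: a finite dependent sequence of tuples whose proper subsequences are all independent. A simple theory is \textit{trivial} if it has no cycle of length three over any base, or equivalently, if pairwise independent tuples are always independent. The next level of complexity is local modularity of the regular types. In superstable theories of finite rank, this amounts to one-basedness.

At finite rank, reducts are well understood. By a theorem of Evans, Pillay, and Poizat (\cite{epp}; see also \cite[Section 4.6]{pillay}), reducts of one-based theories of finite $\U$-rank are one-based. It follows that triviality is also preserved at finite rank, since a trivial theory of finite rank is one-based and interprets no infinite group. N\"ubling \cite{nubling} proved the analogous result for CM-triviality. At infinite rank, one-basedness can be lost: in an example of Hodges, the free pseudoplane is a reduct of a one-based superstable theory of a unary function. That reduct is still trivial, however, and Goode asked the following.

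\begin{question}[{\cite{goode}}]\label{qngoode}
Is every reduct of a trivial stable theory trivial?
\end{question}

Evans \cite{ample} answered this negatively. He went on to show that Hrushovski's \textit{ab initio} structure is a reduct of a trivial one-based stable structure \cite{evans}, and Tong \cite{tong} recently used Evans' example to show that $k$-distality is not preserved under reducts. Evans' trivial theories are not superstable. This leaves the superstable theories of infinite rank, for which Question \ref{qngoode} has, to our knowledge, remained open. We settle this case, together with its counterpart for local modularity.

\begin{theorem}[Corollary \ref{main}]\label{intromain}
Let $T$ be superstable, and let $T^-$ be a reduct of $T$.
\begin{enumerate}[(i)]
\item If $T$ is trivial, then $T^-$ is trivial.
\item If all regular types of $T$ are locally modular, then so are all regular types of $T^-$.
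\end{enumerate}
\end{theorem}

By Evans' examples, superstability cannot be weakened to stability in either part. At finite rank, part (ii) is the theorem of Evans, Pillay, and Poizat. Hodges' example shows why its extension to infinite rank has to be phrased in terms of regular types.

We obtain Theorem \ref{intromain} from a more precise statement, which locates the geometry of the reduct inside the original theory.

\begin{theorem}[Theorem \ref{representation}]\label{introrep}
Let $T$ be superstable, and let $p$ be a non-trivial regular type of a reduct of $T$. There are a regular type $q$ of $T$ and an integer $m\geq 1$ such that every finite matroid occurring in $p$, with its rank function multiplied by $m$, is represented by $m$-tuples of realisations of $q$. Moreover, $q$ is non-trivial, and if $p$ is not locally modular then neither is $q$.
\end{theorem}

At finite rank, one compares a theory with its reduct by choosing realisations of maximal rank and applying additivity. At infinite rank, dependence between realisations of a regular type need not be algebraic, and this argument breaks down. Our substitute is inspired by Tong's proof that $k$-triviality collapses to triviality in simple theories \cite{tong}, which produces longer cycles from a given one by attaching independent copies along a vertex. (The superstable case of that collapse is due to Goode \cite{goode}.) We attach independent copies of a configuration to the vertices of a cycle, and iterate. In the limit, we obtain an element that can be decomposed in this way indefinitely. Superstability lets us minimise the rank of such elements, and at the minimum the two notions of independence agree.

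A more direct use of Tong's idea, combining copies with Kim's lemma, deals with the other classical finiteness condition.

\begin{theorem}[Theorem \ref{categorical} and Corollary \ref{corcategorical}]\label{introcat}
A trivial $\omega$-categorical simple theory is one-based and supersimple of finite rank. In particular, every reduct of a trivial $\omega$-categorical stable theory is trivial.
\end{theorem}

The same conclusion about rank and one-basedness is known for simple theories with quantifier elimination in a finite relational language, by work of Baldwin, Freitag, and Mutchnik \cite{bfm} that builds on results of Koponen \cite{koponen} and Palac\'in \cite{palacin}. Theorem \ref{introcat} makes no assumption on arity. Its proof is short, but we have not found the statement in the literature.

Our proof of Theorem \ref{intromain} relies on stationarity, and we do not address the following.

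\begin{question}
Does Theorem \ref{intromain} hold for supersimple theories?
\end{question}

We work in a monster model $\monster$ of a complete theory $T$, with imaginaries; adding these does not affect triviality. Sets are small, and \textit{models} are small elementary submodels of $\monster$. A reduct may forget sorts as well as symbols, so our results also apply to theories interpretable in $T$. We write $[n]:=\{1,\dots,n\}$ and $x_I:=(x_i:i\in I)$.

\subsection{Structure of the paper}
Section \ref{sec2} gathers what we need about regular types in a single stable theory. Section \ref{sec3} compares a superstable theory with its reduct: we construct a type of minimal rank (Proposition \ref{existence}), show that the two notions of independence agree on suitable sets of its realisations (Proposition \ref{faithful}), and deduce Theorems \ref{intromain} and \ref{introrep}. Section \ref{sec4} treats $\omega$-categorical theories.

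\section{Regular types}\label{sec2}
In this section, $T$ is stable. The results will be applied both to a theory and to its reduct. They are either standard or close to standard; our general reference is \cite{pillay}.

\subsection{Preliminaries on forking}
For a stationary type $p$, we write $p|A$ for its non-forking extension over $A$.

\begin{fact}[{\cite[Section 1.2]{pillay}}]\label{coheir}
Every type over a model $N$ is stationary and definable, and its non-forking extensions are given by its defining scheme. Moreover, $a\indep_N B$ if and only if $\tp(a/NB)$ is finitely satisfiable in $N$.
\end{fact}

Say that $c$ \textit{dominates} $e$ over $N$ if $E\indep_N c$ implies $E\indep_N e$ for all $E$. This relation is transitive. Two tuples are \textit{equidominant} if each dominates the other.

\begin{fact}[{\cite[Section 1.4]{pillay}}]\label{domination}
Let $N$ be a model.
\begin{enumerate}[(i)]
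\item Suppose $c_1,\dots,c_n$ are independent over $N$ and $c_i$ dominates $e_i$ over $N$ for each $i$. Then $e_1,\dots,e_n$ are independent over $N$, and $c_1\cdots c_n$ dominates $e_1\cdots e_n$ over $N$.
\item A realisation of a regular type over $N$ cannot fork over $N$ with each of two $N$-independent tuples. Hence, two types that are non-orthogonal to the same regular type are non-orthogonal.
\item Suppose $T$ is superstable and $N$ is $|T|^+$-saturated. Every finite tuple is equidominant over $N$ with a finite $N$-independent tuple of realisations of regular types over $N$. These types may be taken from any given set of representatives of the non-orthogonality classes of regular types over $N$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{leastrank}
($T$ is superstable.) Let $r$ be a non-algebraic stationary type, and let $q$ have least $\U$-rank among the stationary types non-orthogonal to $r$. Then $q$ is regular.
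\end{lemma}
\begin{proof}
We may assume that both types are over a $|T|^+$-saturated model $N$. Let $w\models q$, and let $e$ be the tuple given for $w$ by Fact \ref{domination}(iii). Some entry $e_1$ of $e$ has type non-orthogonal to $r$. If $e_2$ were another entry, then $w$ would fork with $e_2$ over $N$, and with $e_1$ over $Ne_2$. By Fact \ref{domination}(ii), $\stp(w/Ne_2)$ would be non-orthogonal to $r$, contradicting minimality. Thus $e=e_1$. Every forking extension of $q$ is orthogonal to $r$ by minimality, hence to $\tp(e_1/N)$, and hence to $q$.
\end{proof}

\subsection{Notions of geometry}\label{subsecgeometry}
Let $p$ be a regular type over a model $M$, and let $X$ be its set of realisations. For any set $A$, put
\[\cl(A):=\{x\in X: x\not\indep_M A\}.\]
By regularity, $B\mapsto\cl(AB)$ is a pregeometry on $X$. We write $d(\cdot/A)$ for its dimension function, and $d(\cdot)$ when $A=\emptyset$. The realisations of $p|MA$ are the elements of $X\setminus\cl(A)$, and a tuple of these is independent over $MA$ if and only if it is independent in this pregeometry. For $x,y\in X$, write
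\[x\sim_A y\quad:\Leftrightarrow\quad y\in\cl(Ax)\setminus\cl(A).\]
This is an equivalence relation on $X\setminus\cl(A)$. Replacing the entries of a tuple by $\sim_A$-equivalent ones does not change any dimension over $A$.

The \textit{matroid} of $\bar x\in X^n$ over $A$ is the function $I\mapsto d(x_I/A)$ on subsets of $[n]$. By additivity of dimension, it does not change when $A$ is enlarged, provided that a basis of $\bar x$ remains independent. In particular, it is preserved under non-forking extension. Say that a matroid \textit{occurs in $p$} if it is the matroid over some model $N\supseteq M$ of a tuple of realisations of $p|N$.

\begin{defn}
The type $p$ is \textit{trivial} if, for every model $N\supseteq M$, pairwise independent realisations of $p|N$ are independent over $N$. It is \textit{locally modular} if the pregeometry on $p|A$ is modular for some $A\supseteq M$.
\end{defn}

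Trivial types are locally modular. We need two known facts about these notions.

\begin{fact}[{\cite{hrushovski}, \cite[Chapter 7]{pillay}}]\label{modularmodel}
If the pregeometry on $p|A$ is modular, then so is the pregeometry on $p|N$ for every $(|T|+|A|)^+$-saturated model $N\supseteq A$.
\end{fact}

\begin{fact}[{\cite{goode}}]\label{trivialregular}
A superstable theory is trivial if and only if all its regular types are trivial.
\end{fact}

For the non-obvious direction of Fact \ref{trivialregular}, take a cycle of length three over a saturated model, and replace its terms by the tuples of Fact \ref{domination}(iii). The entries of these tuples are pairwise independent but not independent. By orthogonality, the same is true of those entries that realise some single regular type.

Non-triviality propagates to cycles of every length.

\begin{lemma}\label{cycles}
Suppose $p$ is non-trivial. There is a model $M'\supseteq M$ such that, for all $n\geq 3$, some $n$ realisations of $p|M'$ form a cycle over $M'$.
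\end{lemma}
\begin{proof}
Over some model $N$, there is a cycle $(x_1,\dots,x_s)$ in $p|N$ with $s\geq 3$. Choose a model $M'\supseteq Nx_4\cdots x_s$ that is independent from $x_1x_2x_3$ over $Nx_4\cdots x_s$. Then $(x_1,x_2,x_3)$ is a cycle over $M'$.

Given a cycle $(z_1,\dots,z_n)$ over $M'$, choose a cycle $(z_n,w,w')$ over $M'$ with $w\notin\cl(M'z_1\cdots z_n)$. The tuple $(z_1,\dots,z_{n-1},w,w')$ has dimension $n$ over $M'$, and any $n$ of its entries span it. So it is a cycle of length $n+1$.
\end{proof}

We shall detect the failure of local modularity by a plane curve on which any two independent points are independent in the plane. This is a form of the usual equivalence between local modularity and linearity. We give a proof, since it matters later that \textit{every} conjugate is covered.

\begin{lemma}\label{curve}
Suppose $p$ is not locally modular. Then there are a finite independent set $C\subseteq X$ and $a,b\in X$ with $a\sim_C b$, such that
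\[(a',b')\equiv_{MC}(a,b)\ \text{ and }\ b'\notin\cl(Cb)\quad\Longrightarrow\quad d(aba'b')=4.\]
\end{lemma}
\begin{proof}
Suppose not, and fix $e\in X$. We show that the pregeometry on $p|Me$ is modular. By \cite[Lemma 8.1.13]{marker}, it suffices to prove the following: if $C\ni e$ is a finite independent subset of $X$ and $a\in\cl(Cb)$, then $a\in\cl(egb)$ for some $g\in\cl(C)$. This is clear if $a\in\cl(C)$ or $a\in\cl(eb)$. So assume that $a\sim_C b$ and that $e,a,b$ are independent.

By assumption, there is $(a',b')\equiv_{MC}(a,b)$ with $b'\notin\cl(Cb)$ and $d(aba'b')\leq 3$. The triples $(a,b,b')$ and $(b,a',b')$ are independent, so $a'\in\cl(abb')$ and $a\in\cl(ba'b')$. Choose $(a'',b'')\equiv_{MCa'b'}(a,b)$ with $b''\notin\cl(Cbb')$. Then $a''\in\cl(b''a'b')$, so the six elements $a,b,a',b',a'',b''$ have dimension at most $4$. Since $b'\notin\cl(Cbb'')$, it follows that $d(aba''b'')\leq 3$. As before, we obtain $a''\in\cl(abb'')$ and $a\in\cl(ba''b'')$.

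Neither $b''$ nor $e$ lies in $\cl(aba'b')=\cl(abb')$. For $e$, this is because exchange would otherwise give $b'\in\cl(abe)\subseteq\cl(Cb)$. By stationarity, some automorphism fixes $Maba'b'$ and sends $b''$ to $e$. Let $g$ be the image of $a''$. Then $a\in\cl(egb)$, and
\[g\in\cl(eab)\cap\cl(ea'b')\subseteq\cl(Cb)\cap\cl(Cb')=\cl(C).\qedhere\]
\end{proof}

\section{Reducts of superstable theories}\label{sec3}
In this section, $T$ is superstable and $T^-$ is a reduct of $T$, so $T^-$ is superstable too. We fix a non-trivial regular type $p$ of $T^-$ over a model $M$ of $T$. After enlarging $M$, we may assume that every matroid occurring in $p$ already occurs over $M$, as there are only countably many. By Lemma \ref{cycles}, for each $n\geq 2$ we may fix the $T^-$-type $\gamma_n$ over $M$ of a cycle of length $n+1$ in $p$.

The symbols $X$, $\cl$, $d$, and $\sim$ of Section \ref{subsecgeometry} refer to $p$ and are computed in $T^-$, ignoring parameters from forgotten sorts. We say \textit{$p$-independent} for independence in the sense of $d$. Unless stated otherwise, types, independence, domination, and $\U$-rank are those of $T$. All models are models of $T$ containing $M$. A type over a model $N$ \textit{lies over $p$} if it contains $p|N$.

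\begin{lemma}\label{compare}
Let $N$ be a model.
\begin{enumerate}[(i)]
\item Independence over $N$ in $T$ implies independence over $N$ in $T^-$. In particular, independent realisations of $p|N$ are $p$-independent over $N$.
\item Let $u,c\in X$, and let $A$ be a set. If $u\in\cl(NAc)\setminus\cl(N)$ and $u\indep_N A$, then there is a model $N'\supseteq NA$ such that $u\indep_N N'$ and $u\sim_{N'}c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Finite satisfiability in $N$ passes to reducts, so (i) follows from Fact \ref{coheir}. For (ii), take any model $N'\supseteq NA$ with $u\indep_{NA}N'$. Then $u\indep_N N'$, so $u\notin\cl(N')$ by (i), whereas $u\in\cl(N'c)$.
\end{proof}

The converse of (i) is false in general. Our aim is to find enough realisations of $p$ for which it is true.

\subsection{Iterating cycles}
A \textit{configuration of size $n$ and rank $k$} is the $T^-$-type $\tau$ over $M$ of a tuple $(x_1,\dots,x_n)\in X^n$, with $n\geq 2$, whose first $k$ entries form a basis.

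\begin{defn}\label{defnstep}
Let $\tau$ be a configuration of size $n$ and rank $k$, and let $s,s'$ be types over a model $N$ that lie over $p$. A \textit{$\tau$-step from $s'$ to $s$} is a triple $(\bar x,\bar z,y)$ satisfying the following conditions.
\begin{enumerate}[(a)]
\item The tuple $\bar x$ realises $\tau|N$, and $x_1,\dots,x_k$ are independent realisations of $s'$.
\item The elements $z_1,\dots,z_n$ are independent over $N$, and $z_i\equiv_N x_i$ for all $i\in[n]$.
\item The tuple $(\bar z,y)$ realises $\gamma_n|N$, and $y$ realises $s$.
\end{enumerate}
\end{defn}

Informally, we take $n$ independent copies of $\bar x$, select the $i$th entry from the $i$th copy, and close these entries up into a cycle with $y$. By stationarity and Lemma \ref{compare}(i), the non-forking extension of a $\tau$-step to a model $N'\supseteq N$ is a $\tau$-step from $s'|N'$ to $s|N'$.

It is easy to take steps forwards. The next lemma gives a type from which one can take infinitely many steps backwards.

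\begin{lemma}\label{tower}
Let $(\tau_l:l<\omega)$ be a sequence of configurations. There are a model $N_0$ and types $(s_l:l<\omega)$ over $N_0$, all lying over $p$, such that for each $l$ there is a $\tau_l$-step from $s_{l+1}$ to $s_l$.
\end{lemma}
\begin{proof}
We first show that, given a configuration $\tau$ and a type $s'$ over $M$ lying over $p$, there is a $\tau$-step from $s'$ to some type. Take independent realisations $x_1,\dots,x_k$ of $s'$. They are $p$-independent, so by stationarity of $p$ they extend to a realisation $\bar x$ of $\tau$. Take $\bar z$ as in (b). It is $p$-independent too, so it extends to a realisation $(\bar z,y)$ of $\gamma_n$.

Hence, for each $h<\omega$, we can choose types $s^h_h,\dots,s^h_0$ over $M$, in this order, together with a $\tau_l$-step $(\bar x^h_l,\bar z^h_l,y^h_l)$ from $s^h_{l+1}$ to $s^h_l$ for each $l<h$. Let $M_1$ be a model containing all these tuples, and let $\mathcal U$ be a non-principal ultrafilter on $\omega$. Embed $M_1^{\mathcal U}$ in $\monster$ over $M_1$, and put $N_0:=M^{\mathcal U}$. For tuples $a=[a^h]$ and $b=[b^h]$ of $M_1^{\mathcal U}$, \L o\'s's theorem and Fact \ref{coheir} give the following.
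\begin{enumerate}[(1)]
\item If $a^h\equiv_M b^h$ for almost all $h$, then $a\equiv_{N_0}b$.
\item If $a^h\indep_M b^h$ for almost all $h$, then $a\indep_{N_0}b$. Indeed, a formula in $\tp(a/N_0b)$ is satisfied in $M$ at almost every coordinate, and hence in $N_0$.
\item If $a^h$ realises a fixed $T^-$-type $\sigma$ over $M$ for almost all $h$, then $a$ realises $\sigma|N_0$. Indeed, the $T^-$-type of $a$ over $N_0$ has the same defining scheme as $\sigma$.
\end{enumerate}
Let $(\bar x_l,\bar z_l,y_l)$ be the class of the sequence $(\bar x^h_l,\bar z^h_l,y^h_l)_{h>l}$, and let $s_l:=\tp(y_l/N_0)$. By (1)--(3), this triple is a $\tau_l$-step from $s_{l+1}$ to $s_l$.
\end{proof}

\subsection{Rigid types}
We now isolate the two properties that we want of a type.

\begin{defn}
Let $r$ be a type over a model $N$ that lies over $p$.
\begin{enumerate}[(i)]
\item Say that $r$ is \textit{rigid} if, for every model $N'\supseteq N$, every $u\models r|N'$, and every $c\models r$ with $c\sim_{N'}u$, we have $c\indep_N N'$.
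\item Let $\tau$ be a configuration of size $n$ and rank $k$. An \textit{$r$-lift of $\tau$} is a sequence of pairs $(x_1,c_1),\dots,(x_n,c_n)$ such that $\bar x\models\tau|N$, each $c_i$ realises $r$ and satisfies $c_i\sim_N x_i$, and the first $k$ pairs are independent over $N$.
\end{enumerate}
\end{defn}

Rigidity and the existence of lifts both pass to non-forking extensions of $r$ over models. The following is the heart of the paper.

\begin{prop}\label{existence}
Let $\mathcal T$ be a non-empty countable set of configurations. There is a rigid type $r$ such that every $\tau\in\mathcal T$ has an $r$-lift.
\end{prop}
\begin{proof}
List $\mathcal T$ as $(\tau_l:l<\omega)$, repeating each member infinitely often, and let $n_l$ and $k_l$ be the size and rank of $\tau_l$. Take $N_0$ and $(s_l:l<\omega)$ from Lemma \ref{tower}. For each $l$, fix a $\tau_l$-step $(\bar x_l,\bar z_l,y_l)$ from $s_{l+1}$ to $s_l$. Put $t_l:=\tp(\bar x_l/N_0)$, and let $t_{l,i}$ be the type over $N_0$ of the $i$th entry of $\bar x_l$. Thus $t_{l,i}=s_{l+1}$ for $i\leq k_l$.

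For a model $N\supseteq N_0$, say that $c\in X$ is \textit{attached to level $l$ over $N$} if $c\sim_N y$ for some $y\models s_l|N$.

\begin{claim*}
Suppose $c$ is attached to level $l$ over $N$, and let $i\in[n_l]$. There are models $N\subseteq N'\subseteq N''$ such that $c\sim_{N'}z$ for some $z\models t_{l,i}|N'$, and $c$ is attached to level $l+1$ over $N''$.
\end{claim*}

We first deduce the proposition from the claim. Among all pairs consisting of a model and an element attached to some level over it, choose $(N_1,c)$ with $\alpha:=\U(c/N_1)$ least. This is possible because $T$ is superstable. Say that $c$ is attached to level $l_1$ over $N_1$, witnessed by $y$.

If $c$ is attached to some level over a model $N''\supseteq N_1$, then $\U(c/N'')=\alpha$ by minimality, so $c\indep_{N_1}N''$. Applying the claim repeatedly, we therefore find, for all $l\geq l_1$ and $i\in[n_l]$, a model $N_{l,i}\supseteq N_1$ and an element $z_{l,i}$ such that
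\[c\indep_{N_1}N_{l,i},\qquad z_{l,i}\models t_{l,i}|N_{l,i},\qquad c\sim_{N_{l,i}}z_{l,i}.\]
Let $N$ be a model containing every $N_{l,i}$, and put
\[r:=\tp(c/N_1)|N,\qquad \pi_{l,i}:=\tp(z_{l,i},c/N_{l,i})|N.\]
Any realisation $(x,c')$ of $\pi_{l,i}$ satisfies $x\models t_{l,i}|N$, $c'\models r$, and $c'\sim_N x$.

To see that $r$ is rigid, let $N'\supseteq N$ be a model, let $u\models r|N'$, and let $c'\models r$ satisfy $c'\sim_{N'}u$. Choose $y'$ such that $(u,y')$ realises $\tp(c,y/N_1)|N'$. Then $y'\models s_{l_1}|N'$ and $c'\sim_{N'}u\sim_{N'}y'$, so $c'$ is attached to level $l_1$ over $N'$. By minimality, $\U(c'/N')\geq\alpha=\U(c'/N)$, and so $c'\indep_N N'$.

To construct a lift of $\tau\in\mathcal T$, pick $l\geq l_1$ with $\tau_l=\tau$. Choose $N$-independent pairs $(x_i,c_i)\models\pi_{l,i}$ for $i\leq k_l$. Then $x_1,\dots,x_{k_l}$ are independent realisations of $s_{l+1}|N$, so by stationarity they extend to a realisation $\bar x$ of $t_l|N$. For $i>k_l$, we have $x_i\models t_{l,i}|N$, so there is $c_i$ with $(x_i,c_i)\models\pi_{l,i}$. These pairs form an $r$-lift of $\tau$.

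It remains to prove the claim. Let $y\models s_l|N$ satisfy $c\sim_N y$. Choose $\bar z$ such that $(\bar z,y)$ realises $\tp(\bar z_l,y_l/N_0)|N$, and put $z:=z_i$ and $A:=\{z_j:j\neq i\}$. Since $(\bar z,y)$ is a cycle in $T^-$, we have $z\in\cl(NAy)\subseteq\cl(NAc)$. Also $z\notin\cl(N)$ and $z\indep_N A$. By Lemma \ref{compare}(ii), there is a model $N'\supseteq N$ with $z\models t_{l,i}|N'$ and $z\sim_{N'}c$.

Now choose $\bar x\models t_l|N'$ with $x_i=z$. Let $J\subseteq[k_l]$ be minimal such that $z\in\cl(N'x_J)$. It is non-empty; fix $j\in J$, and put $A':=x_{J\setminus\{j\}}$. By exchange, $x_j\in\cl(N'A'z)\subseteq\cl(N'A'c)$. Since $x_1,\dots,x_{k_l}$ are independent realisations of $s_{l+1}|N'$, Lemma \ref{compare}(ii) gives a model $N''\supseteq N'$ with $x_j\models s_{l+1}|N''$ and $x_j\sim_{N''}c$. Thus $c$ is attached to level $l+1$ over $N''$.
\end{proof}

Rigidity transfers independence from one basis to all others.

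\begin{prop}\label{faithful}
Let $r$ be a rigid type over $N$, and let $V$ be an $N$-independent set of realisations of $r$. Let $Y$ be the set of realisations of $r$ that lie in $\cl(NV)$.
\begin{enumerate}[(i)]
\item A finite tuple from $Y$ is independent over $N$ if and only if it is $p$-independent over $N$.
\item If $B\subseteq Y$ is finite and independent over $N$, and $c\in Y\cap\cl(NB)$, then $B$ dominates $c$ over $N$.
\end{enumerate}
\end{prop}
\begin{proof}
The forward direction of (i) is Lemma \ref{compare}(i). For the converse, we induct on the number of entries outside $V$; there is nothing to prove when this is zero. Let the tuple be $Bc$, where $c\notin V$. Choose $J\subseteq V$ minimal such that $c\in\cl(NBJ)$. Then $J$ is non-empty, and $BJ$ is $p$-independent over $N$. It has fewer entries outside $V$, so it is independent over $N$ by induction.

Fix $u\in J$, and put $A:=B\cup(J\setminus\{u\})$. Then $u\indep_N A$, and $u\in\cl(NAc)$ by exchange. Lemma \ref{compare}(ii) gives a model $N'\supseteq NA$ with $u\models r|N'$ and $u\sim_{N'}c$. By rigidity, $c\indep_N N'$. In particular $c\indep_N B$, and so $Bc$ is independent over $N$.

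For (ii), suppose $E\indep_N B$. Choose $B_0\subseteq B$ minimal such that $c\in\cl(NB_0)$. Fix $u\in B_0$, and put $A:=E\cup(B\setminus\{u\})$. Again $u\indep_N A$ and $u\in\cl(NAc)$. The same argument gives a model $N'\supseteq NA$ with $c\indep_N N'$, so $c\indep_N E$.
\end{proof}

\subsection{Preservation under taking reducts}
We can now prove the representation theorem. For a regular type $q$ of $T$, write $d_q$ for its dimension function, computed in $T$.

\begin{theorem}\label{representation}
($T$ is superstable, and $p$ is a non-trivial regular type of $T^-$.) There are a model $N$, a regular type $q$ of $T$ over $N$, and $m\geq 1$ with the following properties.
\begin{enumerate}[(i)]
\item For every matroid $\rho$ on $[n]$ occurring in $p$, there are $m$-tuples $f_1,\dots,f_n$ of realisations of $q$ such that $d_q(f_I/N)=m\rho(I)$ for all $I\subseteq[n]$.
\item The type $q$ is non-trivial.
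\item If $p$ is not locally modular, then neither is $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal T$ contain one configuration for each matroid occurring in $p$, reordering and repeating entries where necessary. If $p$ is not locally modular, we also include the $T^-$-type over $M$ of the tuple $(C,b,a)$ given by Lemma \ref{curve}, with basis $(C,b)$. Let $r$ be given by Proposition \ref{existence}.

Let $q$ have least $\U$-rank among the stationary types non-orthogonal to $r$. It is regular by Lemma \ref{leastrank}. Passing to non-forking extensions, we may assume that $r$ and $q$ are over the same $|T|^+$-saturated model $N$. If $q$ is locally modular, we may also assume that its pregeometry over $N$ is modular, by Fact \ref{modularmodel}.

By Fact \ref{domination}(iii), each $c\models r$ is equidominant over $N$ with an independent tuple $e(c)$ of realisations of regular types, each of which is either equal or orthogonal to $q$. We choose these so that $\tp(c,e(c)/N)$ does not depend on $c$. Let $f(c)$ consist of the entries of $e(c)$ that realise $q$, and let $m$ be its length. Since $r$ is non-orthogonal to $q$, we have $m\geq 1$.

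We claim that, whenever $Y$ is as in Proposition \ref{faithful} and $c_1,\dots,c_n\in Y$,
\begin{equation}\label{scaling}
d_q\bigl(f(c_1)\cdots f(c_n)/N\bigr)=m\cdot d(c_1\cdots c_n/N).
\end{equation}
Let $B$ be a basis of $\{c_1,\dots,c_n\}$ over $N$ in the sense of $d$, and write $e(B)$ and $f(B)$ for the concatenations of the corresponding tuples. By Proposition \ref{faithful}(i), $B$ is independent over $N$. By Fact \ref{domination}(i), $e(B)$ is an independent tuple equidominant with $B$, so $d_q(f(B)/N)=m|B|$. By Proposition \ref{faithful}(ii), $e(B)$ dominates each $c_i$, and hence each $e(c_i)$. So every entry of $f(c_i)$ forks with $e(B)$ over $N$. The entries of $e(B)$ outside $f(B)$ have types orthogonal to $q$, so every entry of $f(c_i)$ already forks with $f(B)$. This proves \eqref{scaling}.

For (i), take an $r$-lift $(x_1,c_1),\dots,(x_n,c_n)$ of the configuration chosen for $\rho$. The tuple $\bar c$ has the same matroid over $N$ as $\bar x$, and its initial basis is independent. So \eqref{scaling} applies to all its subtuples, and we may take $f_i:=f(c_i)$.

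For (ii), apply (i) to a cycle of length three. The $3m$ entries of $f_1f_2f_3$ are pairwise independent, but have dimension $2m$.

For (iii), suppose that $q$ is locally modular but $p$ is not. Take an $r$-lift of the configuration from Lemma \ref{curve}. Denote its first coordinates by $(C,b,a)$ and its second coordinates by $(C^*,b^*,a^*)$. By the definition of a lift, $C^*b^*$ is independent over $N$, and $b^*\indep_N CC^*$. The conclusion of Lemma \ref{curve} implies that $d(ab/N)=2$. By \eqref{scaling}, the tuples $f(a^*)f(b^*)$ and $f(C^*)$ have dimensions $2m$ and $m|C|$, while their union has dimension $m|C|+m$.

By modularity, some $g\models q$ forks over $N$ with both of these tuples. By domination, it follows that
\[g\not\indep_N a^*b^*\qquad\text{and}\qquad g\not\indep_N C^*.\]
In particular $\U(g/NCC^*)<\U(q)$, so $\stp(g/NCC^*)$ is orthogonal to $r$ by the choice of $q$. Hence $b^*\indep_N CC^*g$.

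Let $(a_1,b_1,a_1^*,b_1^*)$ be conjugate to $(a,b,a^*,b^*)$ over $NCC^*g$, and independent from it over this set. Then $V:=C^*\cup\{b^*,b_1^*\}$ is independent over $N$. Thus $V$ is $p$-independent over $N$, and so is $Cbb_1$. Lemma \ref{curve} now gives $d(aba_1b_1)=4$. The basis $Cbb_1$ of $Caba_1b_1$ remains $p$-independent over $N$, so
\[d(a^*b^*a_1^*b_1^*/N)=d(aba_1b_1/N)=4.\]
By Proposition \ref{faithful}(i), applied to $V$, we have $a^*b^*\indep_N a_1^*b_1^*$. But $g$ forks with both of these pairs over $N$, contradicting Fact \ref{domination}(ii).
\end{proof}

\begin{cor}\label{main}
Let $T$ be superstable, and let $T^-$ be a reduct of $T$. If $T$ is trivial, then so is $T^-$. If all regular types of $T$ are locally modular, then so are all regular types of $T^-$.
\end{cor}
\begin{proof}
If $T^-$ is not trivial, then it has a non-trivial regular type by Fact \ref{trivialregular}. By Theorem \ref{representation}(ii), so does $T$, and hence $T$ is not trivial. A regular type of $T^-$ that is not locally modular is non-trivial, so the second statement follows from Theorem \ref{representation}(iii).
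\end{proof}

In particular, although the \textit{ab initio} structure has a trivial stable expansion \cite{evans}, each of its superstable expansions has a regular type that is not locally modular. We also see that the failure of preservation for $k$-distality observed in \cite{tong} cannot occur among superstable theories.

\begin{cor}
For all $k\geq 2$, every reduct of a superstable $k$-distal theory is $k$-distal.
\end{cor}
\begin{proof}
A stable theory is $k$-distal if and only if it is $(k-1)$-trivial, meaning that it has no cycles of length $k+1$ \cite[Theorem 8.16]{walker}. For superstable theories, this is equivalent to triviality \cite[Proposition 3]{goode}. Now apply Corollary \ref{main}.
\end{proof}

\section{Countably categorical theories}\label{sec4}
In this section, $T$ is simple. We use bounded closures and canonical bases as in \cite{wagner}. Recall that $T$ is \textit{one-based} if $a\indep_{\bdd(a)\cap\bdd(B)}B$ for all finite tuples $a$ and sets $B$. Write $R(a/B)$ for the family of all local ranks $D(\tp(a/B),\phi,k)$, and order such families coordinatewise.

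\begin{fact}[{\cite[Chapters 2 and 3]{wagner}}]\label{simplefacts}
($T$ is simple.)
\begin{enumerate}[(i)]
\item We have $R(a/BC)\leq R(a/B)$, with equality if and only if $a\indep_B C$.
\item \textsc{(Kim's lemma)} If $(a_i:i<\omega)$ is independent over a hyperimaginary $E$ and indiscernible over $Eb$, then $a_0\indep_E b$.
\item If $a\indep_B C$ and $a\indep_C B$, then $a\indep_{\bdd(B)\cap\bdd(C)}BC$.
\end{enumerate}
\end{fact}

Part (iii) holds because $\Cb(a/BC)$ lies in both bounded closures. The proof below repeatedly replaces a tuple by an independent copy, a device familiar from arguments at finite rank. Its first step is the use of Kim's lemma in \cite{tong}, which here shows that dependence survives each replacement.

\begin{theorem}\label{categorical}
Suppose $T$ is simple, trivial, and $\omega$-categorical. Then $T$ is one-based and supersimple of finite rank.
\end{theorem}
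\begin{proof}
Let $a,b$ be finite tuples, and put $E:=\bdd(a)\cap\bdd(b)$. We show that $a\indep_E b$. Set $b_0:=b$. Given $b_n$, take a Morley sequence $I_n$ over $\bdd(b_n)$ with first term $a$, and let $b_{n+1}$ be its second term. Then $a\equiv_{\bdd(b_n)}b_{n+1}$ and $a\indep_{b_n}b_{n+1}$. The first property gives $\bdd(b_n)\cap\bdd(b_{n+1})=\bdd(b_n)\cap\bdd(a)$, and the second gives $\bdd(a)\cap\bdd(b_{n+1})\subseteq\bdd(b_n)$. So, by induction on $n$,
\[\bdd(a)\cap\bdd(b_n)=\bdd(b_n)\cap\bdd(b_{n+1})=E.\]

Firstly, we show that $a\indep_E b_{n+1}$ implies $a\indep_E b_n$. If $a\indep_E b_{n+1}$, then $I_n$ is pairwise independent over $E$. By triviality, applied over a model containing $E$ and independent from $I_n$ over $E$, the sequence $I_n$ is independent over $E$. It is also indiscernible over $Eb_n$, so $a\indep_E b_n$ by Kim's lemma.

Next, we show that $a\indep_E b_n$ for some $n$. By Fact \ref{simplefacts}(i),
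\[R(a/b_n)=R(a/b_nb_{n+1})\leq R(a/b_{n+1})\]
for all $n$. By $\omega$-categoricity, $\tp(a,b_n)$ takes only finitely many values, so equality holds for some $n$. For this $n$, we have $a\indep_{b_{n+1}}b_n$ as well as $a\indep_{b_n}b_{n+1}$. Hence $a\indep_E b_n$ by Fact \ref{simplefacts}(iii).

Combining the two steps gives $a\indep_E b$. By base monotonicity and finite character, $T$ is one-based.

Finally, let $B_0\subseteq\cdots\subseteq B_s$ be such that $a\not\indep_{B_j}B_{j+1}$ for all $j<s$. Choose $a_j\equiv_{\bdd(B_j)}a$ with $a_j\indep_{B_j}a$, and put $E_j:=\bdd(a)\cap\bdd(B_j)$. By one-basedness and transitivity, $a\indep_{E_j}B_ja_j$. Since $E_j\subseteq\bdd(a_j)$, it follows that $a\indep_{a_j}B_j$, and so $R(a/a_j)=R(a/B_j)$. These families are distinct for distinct $j$, so the types $\tp(a,a_j)$ are distinct. Thus $s$ is less than the number of types of pairs of tuples of the same sort as $a$, which is finite.
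\end{proof}

Lachlan \cite{lachlan} proved that $\omega$-categorical superstable theories are $\omega$-stable, and conjectured the same for stable theories. Hrushovski later refuted the conjecture. The following shows that every counterexample has cycles of all lengths at least three.

\begin{cor}\label{corcategorical}
Suppose $T$ is stable, $\omega$-categorical, and $k$-trivial for some $k\geq 1$. Then $T$ is $\omega$-stable, and all its reducts are trivial.
\end{cor}
\begin{proof}
By \cite{tong}, $k$-trivial simple theories are trivial. So $T$ is superstable by Theorem \ref{categorical}, and $\omega$-stable by \cite{lachlan}. Its reducts are trivial by Corollary \ref{main}.
\end{proof}

\end{document}
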